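\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\TV}{\mathrm{TV}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\title[Event-chain Monte Carlo on a ring]{Event-chain Monte Carlo on a ring:\\ Order-preserving flows and the $n^{3/2}$ relaxation time}
\author{Claude}
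\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the speed of event-chain Monte Carlo for a ring of $n$ particles with nearest-neighbour interaction. For smooth confining potentials and for hard rods, with a tuned factor field, the $L^2$ relaxation time is of order $n^{3/2}$. This proves the dynamical exponent $1/2$ observed by Lei, Krauth and Maggs, and for the harmonic chain it matches the lower bound of Eberle and L\"orler. For smooth potentials, a mistuned field gives a relaxation time of order at least $n^2$. We also show that the tuned chain mixes, from any configuration, at the time needed to fill the height profile up to its maximum, with an error $O(n^{3/2})$. For hard rods this gives cutoff at time $n^2/2$. The proofs describe the profile by a flow of order-preserving maps. Their main ingredient is a multiscale estimate for a flow line above an arbitrary landscape.
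\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Event-chain Monte Carlo, introduced by Bernard, Krauth and Wilson \cite{BKW} and extended to general potentials in \cite{PdW,MKK}, is a non-reversible method for sampling Gibbs measures. One particle moves at unit speed until an interaction stops it, and the particle responsible then takes over the motion. The method belongs to the family of lifted Markov chains \cite{DHN,CLP}. Lifting can at best replace the relaxation time of a reversible dynamics by its square root \cite{CLP,EL1}.

The basic test case is a ring of $n$ particles, where reversible local algorithms need of order $n^3$ moves. Lei, Krauth and Maggs \cite{LKM} found numerically that the event chain decorrelates after about $n^{3/2}$ moves, that is, $n^{1/2}$ sweeps, once a parameter called the factor field is tuned. On the other hand, the spectrum of a closely related lattice model, the lifted TASEP, indicates a relaxation time of order $n^2$ \cite{EK,METK}. For the harmonic chain, Eberle and L\"orler \cite{EL2} proved a lower bound of order $n^{3/2}$, and an upper bound of order $n^2$ for a modified dynamics.

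\smallskip
\textbf{Question 1:} \emph{What is the order of the relaxation time of the event chain on a ring?}
\smallskip

Simulations started far from equilibrium show the longer time scale $n^2$ \cite{LKM}. This has been explained heuristically by the trapping of the active particle in the initial profile \cite{METK}.

\smallskip
\textbf{Question 2:} \emph{How long does the event chain take to mix from a given configuration?}
\smallskip

We show that the answer to \textbf{Question 1} is $n^{3/2}$, with no logarithmic correction. The answer to \textbf{Question 2} is an explicit functional of the initial profile, up to an error of the same order.

\subsection{Main results I: relaxation}

We consider potentials $U$ of two types.
\begin{itemize}[leftmargin=2.7em]
\item[(S)] \textbf{(Smooth)} $U\in C^1(\R)$, and there are $\kappa,R>0$ such that $U'\ge\kappa$ on $[R,\infty)$ and $U'\le-\kappa$ on $(-\infty,-R]$.
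\item[(H)] \textbf{(Hard rods)} $U(\eta)=\eta$ for $\eta\ge-1$, and $U(\eta)=+\infty$ otherwise.
\end{itemize}
Let $\mu$ be the probability measure proportional to $e^{-U(\eta)}d\eta$. A configuration is a family of heights $L=(L_x)_{x\in\Z/n\Z}$, with gradients $\eta_x=L_{x+1}-L_x$. The height $L_x$ is the displacement of particle $x$. In case (H), $1+\eta_x\ge0$ is the free space between rods $x$ and $x+1$.

\begin{definition}[Event chain]
The process $Z_t=(L(t),X_t)$ evolves as follows. While the \emph{walker} $X$ is at $x$, the height $L_x$ increases at unit speed and the other heights are constant. The walker jumps
\[
x\to x+1\ \text{ at rate }(U'(\eta_x))_-,\qquad x\to x-1\ \text{ at rate }(U'(\eta_{x-1}))_+ .
\]
In case (H), it jumps to the right as soon as $\eta_x=-1$, and to the left at rate $1$.
\end{definition}

The sum of the heights grows deterministically, so convergence is measured modulo constants. Let $P_t$ be the semigroup of $(\eta,X)$. It preserves
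\[
\pi:=\mu^{\otimes n}\Bigl(\,\cdot\Bigm|\sum_x\eta_x=0\Bigr)\otimes\operatorname{Unif}(\Z/n\Z).
\]
As in \cite{EL1}, the relaxation time is
\[
\trel:=\inf\{t\ge0:\|P_t-\pi\|\le e^{-1}\},
\]
where $\|\cdot\|$ is the operator norm on $L^2(\pi)$.

Replacing $U(\eta)$ by $U(\eta)+f\eta$ changes the dynamics but not $\pi$. The constant $f$ is the \emph{factor field} of \cite{LKM}, and their tuning is the following condition.

\begin{assumption}[Zero drift]\label{ass}
$\int\eta\,\mu(d\eta)=0$.
\end{assumption}

This holds in case (H) and for every even potential, including the harmonic one. If $U'(\eta)\to\pm\infty$ as $\eta\to\pm\infty$, it holds for exactly one factor field.

\begin{thm}\label{thm:rel}
Let $U$ be of type \textup{(S)} or \textup{(H)} and satisfy Assumption~\ref{ass}. There are $c,C>0$ such that, for all large $n$,
\[
cn^{3/2}\le\trel\le Cn^{3/2},\qquad \|P_t-\pi\|\le\exp\Bigl(1-\frac{t}{Cn^{3/2}}\Bigr)\quad(t\ge0).
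\]
\end{thm}

Neither convexity nor symmetry of $U$ is required. The zero-drift condition, however, cannot be dropped.

\begin{thm}\label{thm:mistuned}
Let $U$ be of type \textup{(S)} and satisfy Assumption~\ref{ass}. Let $f\ne0$ be such that $U(\eta)+f\eta$ is also of type \textup{(S)}. There is $c>0$ such that the event chain with potential $U(\eta)+f\eta$ has $\trel\ge cn^2$ for all large $n$.
\end{thm}

\subsection{Main results II: mixing and cutoff}

For a state $z=(L,x)$, define
\[
\vol(z):=\sum_y\bigl(\max L-L_y\bigr),\qquad d_z(t):=\|P_t(z,\cdot)-\pi\|_{\TV},
\]
and set $d_z(t)=1$ for $t<0$.

\begin{thm}\label{thm:mix}
Under the hypotheses of Theorem~\ref{thm:rel}, there are $c,C>0$ such that, for all large $n$, all states $z$ and all $s\ge0$,
\[
d_z\bigl(\vol(z)+sn^{3/2}\bigr)\le Ce^{-cs},\qquad d_z\bigl(\vol(z)-sn^{3/2}\bigr)\ge1-Ce^{-cs}.
\]
Moreover, $d_z(cn^{3/2})\ge1/2$.
\end{thm}

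Thus the mixing time from a flat profile is of order $n^{3/2}$, and there is cutoff at time $\vol(z)$ whenever $\vol(z)\gg n^{3/2}$.

\begin{corollary}\label{cor:rods}
For hard rods, for all large $n$ and all $s\ge0$,
\[
\sup_zd_z\bigl(\tfrac12n^2+sn^{3/2}\bigr)\le Ce^{-cs},\qquad \sup_zd_z\bigl(\tfrac12n^2-sn^{3/2}\bigr)\ge1-Ce^{-cs}.
\]
\end{corollary}

\subsection{Proof strategy}

There are three parts.

\medskip\noindent\textbf{Flow lines.}
On an interval, each edge carries an independent order-preserving map, which gives the height of one endpoint in terms of the other. When a given site reaches a given level, the profile is an orbit of these maps. Far above the initial profile, this flow line is a centred random walk. Close to the initial profile, it is distorted and may be stopped. We show that the total distortion before stopping is $o(\sqrt n)$, whatever the initial profile is (Theorem~\ref{thm:line}).

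\medskip\noindent\textbf{Coalescence.}
On the ring, this description fails once the walker has gone all the way round. We therefore rebuild the profile on two overlapping arcs, one after the other, and require each time that both flow lines be stopped inside the arc. With probability bounded below, two copies of the chain end in the same state. If they start with the same sum of heights, they reach this state at the same time, because time equals deposited volume.

\medskip\noindent\textbf{From total variation to $L^2$.}
States of large volume mix slowly, so Theorem~\ref{thm:mix} does not directly bound $\trel$. From such a state, the walker stays in part of the ring for a long time. Every trajectory of this kind is unlikely either for the chain or for its time reversal. In both cases it contributes little to the operator norm.

\subsection{Related work and key contributions}

Our approach has parallels with the work of Chen, Li, Procaccia and Zong \cite{CLPZ} on Hastings--Levitov aggregation, which builds on \cite{NT}. They study a growth model through a flow of independent order-preserving maps with zero drift. They bound the survival of gaps between paths by a multiscale stopping-time decomposition, which treats nearby and well-separated paths differently. They then deduce a global time scale of the model from coalescence, an idea we also use. We study the gap between a flow line and the initial profile. Here the lower boundary of the gap is an arbitrary function, so the gap is not a martingale. Where they use Lyapunov functions, we use a change of measure, and we do not use their theorems.

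The description of the profile by a Markov chain in space is the Ray--Knight method of T\'oth \cite{T}, in the continuous-time form of T\'oth and Vet\H o \cite{TV}. The resulting coalescing lines underlie the true self-repelling motion of T\'oth and Werner \cite{TW}; see \cite{KP} for convergence of the walk and \cite{Mar} for general barriers in the continuum. The link between that process and event chains was observed in \cite{Mag,METK}. Lei and Krauth \cite{LK} obtained mixing bounds of order $n^2\log n$ and $n^2$ for hard-rod event chains with restarts.

Our contributions are the matching upper bound in Theorem~\ref{thm:rel}, the necessity of tuning, and the location of the mixing time for every initial state. All three concern the unmodified algorithm. We do not claim that the exponent in Theorem~\ref{thm:mistuned} is sharp, and we do not treat singular soft potentials such as the Lennard-Jones potential.

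\subsection{Structure of the paper}
Section~\ref{S.flow} constructs the flow, and Section~\ref{S.line} proves the flow-line estimate. Section~\ref{S.coal} proves Theorem~\ref{thm:mix} and Corollary~\ref{cor:rods}. Section~\ref{S.rel} proves Theorems~\ref{thm:rel} and~\ref{thm:mistuned}.

\medskip\noindent\textbf{Convention.}
Constants $c,C$ depend only on the potential and may change between lines. We take $n$ large, and every $o(1)$ is uniform in the initial state. Set $m:=\lfloor n/100\rfloor$. When a height reaches a prescribed level, the walker is recorded at the site that has just moved.

\section{The order-preserving flow}\label{S.flow}

\subsection{Equilibrium}

The following symmetry is standard for event chains. A proof is included in Appendix~\ref{A.rev}.

\begin{lemma}\label{lem:rev}
The event chain does not explode and preserves $\pi$. Let $\mathcal R(L,x):=((-L_{-y})_y,-x)$. Under $\pi$, the paths $(Z_s)_{s\le t}$ and $(\mathcal RZ_{t-s})_{s\le t}$ have the same law modulo constants.
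\end{lemma}

Let $\varphi$ equal $-1$ on $\{1,\dots,m\}$, $1$ on $\{m+1,\dots,2m\}$, and $0$ elsewhere. Set
\[
F:=\sum_x\varphi(x)L_x=\sum_{j=1}^{2m-1}\min(j,2m-j)\,\eta_j .
\]

\begin{lemma}\label{lem:eq}
Suppose Assumption~\ref{ass} holds. Under $\pi$, any $\lceil n/2\rceil$ gradients have density at most $C$ with respect to the product of copies of $\mu$. Moreover,
\begin{equation}\label{eq:eq}
\E_\pi e^{\vol/n^{3/2}}\le C,\qquad \sup_{u\in\R}\pi\bigl(|F-u|\le cn^{3/2}\bigr)\le\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
Let $p_j$ be the density of $\mu^{*j}$. The density of $j$ gradients relative to $\mu^{\otimes j}$ is at most $\sup p_{n-j}/p_n(0)$. The measure $\mu$ is centred, with bounded density and exponential tails. The local central limit theorem therefore bounds this ratio for $j=\lceil n/2\rceil$.

Next, $\vol/n$ is at most the sum of the oscillations of $L$ over two half-rings. The Cauchy--Schwarz and Doob inequalities give the first bound in \eqref{eq:eq}. Under the product measure, $F/n^{3/2}$ has a non-degenerate Gaussian limit, which gives the second.
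\end{proof}

\subsection{Flow lines}

Consider the event chain on a finite interval of $\Z$, with jumps out of the interval suppressed. Denote the initial heights by $\ell$.

Give each edge a \emph{pointer}, located at the endpoint closer to the walker. For a single edge, let the height at the pointer increase, and let the pointer jump by the rules of the event chain. The two heights trace a monotone staircase in $\R^2$. Take these staircases independently for all edges. While the walker is at $x$, advance the staircases of the incident edges in the coordinate $L_x$, and let the walker cross the first edge whose staircase turns. Each jump rate depends only on the gradient of the edge concerned, so this constructs the event chain.

For $h>\ell_y$, let $\Phi_y(h)$ be the height of $y+1$ on the staircase of $\{y,y+1\}$ when the height of $y$ first reaches $h$. The maps $\Phi_y$ are independent and non-decreasing.

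\begin{definition}
For $h>\ell_q$, the \emph{right flow line} from $(q,h)$ is given by $h_q=h$ and $h_{y+1}=\Phi_y(h_y)$. It is \emph{stopped} at the first edge $\{y,y+1\}$ with $\Phi_y(h_y)=\ell_{y+1}$. The sites before that edge are \emph{reached}. The \emph{clearance} at a reached site $y$ is
\[
\delta_y:=h_y-B_y,\qquad B_y:=\max(\ell_y,\ell_{y+1}).
\]
The pointer of $\{y,y+1\}$ is \emph{near} if it starts at $y$. The left flow line is defined symmetrically.
\end{definition}

Every reached site satisfies $h_y>\ell_y$. Let $T_q(h)$ be the first time at which $L_q=h$.

\begin{lemma}[cf.\ \cite{T,TV}]\label{lem:RK}
Almost surely, $T_q(h)<\infty$, and $L_y(T_q(h))=h_y$ at every site reached by a flow line from $(q,h)$. If a line is stopped at an edge with a near pointer, that edge is not crossed before $T_q(h)$.
\end{lemma}

\begin{proof}
Both coordinates of each staircase tend to infinity. Hence all heights remain bounded while $L_q<h$, and $T_q(h)<\infty$.

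At time $T_q(h)$, all pointers face $q$. By induction on $y\ge q$, the height $L_y=h_y$ is determined by the edges between $q$ and $y$, so it is independent of the next staircase. For $y>q$ it has no atoms on the event that $y$ is reached. Thus the next staircase almost surely does not turn at $h_y$, and $L_{y+1}=\Phi_y(h_y)$. For $y=q$ this identity holds by definition. Finally, crossing an edge with a near pointer and returning raises its far endpoint.
\end{proof}

To apply this on the ring, we may \emph{cut at a site} $p$. This means replacing $p$ by two copies, which become the endpoints of an interval. The two chains agree until the walker reaches $p$.

\subsection{One-edge estimates}

We state the next lemma for right lines. It holds for left lines with $\mu$ replaced by its reflection, and it does not use Assumption~\ref{ass}.

\begin{lemma}\label{lem:edge}
Fix an edge $\{y,y+1\}$ and $h>\ell_y$, and let $\delta=h-B_y$. Suppose that the pointer is near or that $\delta>0$. Let $\mathsf S=\{\Phi_y(h)=\ell_{y+1}\}$ and $\Delta=\Phi_y(h)-h$. There is a coupling with $\xi\sim\mu$ such that the error $e:=(\Delta-\xi)\ind_{\mathsf S^c}$ satisfies
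\begin{equation}\label{eq:edge1}
\P(\mathsf S\cup\{e\ne0\})\le C\exp(-c_0\delta_+).
\end{equation}
In case \textup{(H)}, $e=0$ if the pointer is near. In case \textup{(S)},
\begin{equation}\label{eq:edge2}
\E[\exp(c_0|\Delta|);\mathsf S^c]\le C,\qquad \E\exp(c_0|e|)\le1+C\exp(-c_0\delta_+),
\end{equation}
and for every $D>0$ there is $p_D>0$ such that
\begin{equation}\label{eq:edge3}
\P(\mathsf S)\ge p_D\quad\text{if the pointer is near and }h\le\ell_{y+1}+D.
\end{equation}
The positive constants $c_0,C,p_D$ do not depend on $\ell$ or $h$.
\end{lemma}

The proof is in Appendix~\ref{A.edge}. We apply this coupling edge by edge along the two lines from $(q,h)$. Where it does not apply, and after a line is stopped, we draw the increments independently. This produces a two-sided random walk $W$ with $W_q=0$ and i.i.d.\ increments $W_{y+1}-W_y\sim\mu$. We call $W$ the \emph{driving walk}. At a reached site $y\ge q$,
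\[
h_y=h+W_y+\sum_{q\le u<y}e_u .
\]

\section{Flow lines above an arbitrary landscape}\label{S.line}

This section proves that a line follows its driving walk for as long as it survives.

\begin{thm}\label{thm:line}
Consider a flow line from $(q,h)$ along at most $n$ edges, all with near pointers. Uniformly in $\ell$ and $h>\ell_q$,
\[
\P\bigl(|h_y-h-W_y|>n^{2/5}\text{ at some reached site }y\bigr)=o(1).
\]
\end{thm}

Errors occur at clearances up to order $\log n$. At such clearances, stopping in one step can be far less likely than an error. We compare the two over windows of logarithmic length instead.

\begin{proof}
In case (H) all errors vanish. In case (S) it suffices to treat a right line on $\{0,\dots,N\}$, with $q=0$ and $N\le n$. Let $\mathcal F_y$ be generated by the line and its driving walk up to site $y$. Put $e_y=0$ if $y+1$ is not reached. Set
\[
k=\lceil C_0\log n\rceil,\qquad s=Mk,\qquad I_j=[js,(j+2)s).
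\]
We choose large constants in the order $C_0$, $C_1$, $M\in\mathbb N$, $D$.

Call a reached site $y<N$ \emph{exposed} if $h_y\le\ell_{y+1}+D$. Let $\tau$ be the first site that is exposed, not reached, or equal to $N$. We first prove
\begin{equation}\label{eq:round}
\P\Bigl(\sum_{y\le\tau}|e_y|>n^{1/3}\Bigr)=o(1).
\end{equation}

\smallskip\noindent\textbf{Step 1: the error in one window.}
If $y<\tau$, then $h_y>\ell_y$ and $h_y>\ell_{y+1}+D$, so $\delta_y>0$. If also $y\ge1$, then $h_{y-1}>\ell_y+D$, so $\delta_y\ge D-|h_y-h_{y-1}|$. The two bounds in \eqref{eq:edge2} give
\[
\E\bigl[\exp(c_0|e_y|\ind_{\{y<\tau\}})\bigm|\mathcal F_{y-1}\bigr]\le1+C\exp(-c_0D),\qquad y\ge1 .
\]
The variable $e_y$ is $\mathcal F_{y+1}$-measurable. Separate even and odd $y$ by the Cauchy--Schwarz inequality. For $D$ large in terms of $M$, we obtain
\[
\E\exp\Bigl(\frac{c_0}2\sum_{y\in I_j,\,y<\tau}|e_y|\Bigr)\le C\bigl(1+C\exp(-c_0D)\bigr)^s\le C\exp(c_0k/4).
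\]
Let $\mathcal G$ be the event that $\sum_{y\in I_j,\,y<\tau}|e_y|\le k$ for every $j$, and that $e_y=0$ whenever $\delta_y>k$. By the last display and \eqref{eq:edge1}, $\P(\mathcal G^c)\le n^{-2}$ if $C_0$ is large.

\smallskip\noindent\textbf{Step 2: a close approach can be turned into a hit.}
For $b\in\R$, let $A_j(b)$ be the event that $\tau>js$ and
\[
h_{js}+W_y-W_{js}\le B_y+b\quad\text{for some }y\in[(j+1)s,(j+2)s),\ y<N .
\]
We claim that
\begin{equation}\label{eq:tilt}
\P(A_j(2k))\le n^{1/4}\,\P(A_j(-2k))+2n^{-2}.
\end{equation}
The increments of $W$ after $js$ are i.i.d.\ and independent of $\mathcal F_{js}$. Modify each of the first $s$ of them independently, with probability $\theta=C_1/M$, by replacing $\xi$ with $\min(\xi,\xi')$. Here $\xi'$ is an independent copy of $\xi$.

Put $a=1-\E\exp(-(\xi-\xi')_+)>0$. The total decrease is less than $4k$ with probability at most
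\[
\exp(4k)(1-a\theta)^s\le\exp((4-aC_1)k)\le n^{-2},
\]
provided $C_1$ is large. Hence the modified increments satisfy $A_j(-2k)$ with probability at least $\P(A_j(2k))-n^{-2}$.

The density of $\min(\xi,\xi')$ relative to $\mu$ lies in $[0,2]$. The density $Y$ of the modified law is therefore a product of $s$ independent factors, each with mean one and values in $[1-\theta,1+\theta]$. For large $M$,
\[
\E Y^{13}\le\exp(Cs\theta^2)=\exp(CC_1^2k/M)\le n .
\]
Thus $\E[Y;Y>n^{1/4}]\le n^{-2}$, and \eqref{eq:tilt} follows.

\smallskip\noindent\textbf{Step 3: counting the close approaches.}
Work on $\mathcal G$. For $y\in I_j$ with $y<\tau$, the height $h_y$ is within $k$ of $h_{js}+W_y-W_{js}$. This has two consequences. First, a nonzero error before $\tau$ in the second half of $I_j$ implies $A_j(2k)$. Second, $A_j(-2k)$ implies $\tau\in I_j$, because all clearances before $\tau$ are positive.

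The site $\tau$ lies in at most two windows, so $\sum_j\P(A_j(-2k))\le3$. By \eqref{eq:tilt},
\[
\E\Bigl[\sum_{y<\tau}|e_y|;\mathcal G\Bigr]\le k+k\sum_j\P(A_j(2k))\le Ckn^{1/4}.
\]
Also $\E|e_\tau|\le C$ by \eqref{eq:edge2}. Markov's inequality proves \eqref{eq:round}.

\smallskip\noindent\textbf{Step 4: restarting.}
If $\tau$ is exposed, \eqref{eq:edge3} shows that the line is stopped at the next edge with conditional probability at least $p_D$. If it survives, restart the argument at $\tau+1$. By \eqref{eq:round}, for each fixed $J$ the total error exceeds $Jn^{1/3}$ with probability at most $(1-p_D)^J+o(1)$. Let $n\to\infty$ and then $J\to\infty$.
\end{proof}

\section{Coalescence on the ring}\label{S.coal}

We now impose Assumption~\ref{ass} and keep track of the actual heights, not only their gradients.

\subsection{Rebuilding an arc}

Let $p,q$ be sites at distance at least $2m$, and let $J_p$ be the arc of sites at distance at least $m$ from $p$. Cut the ring at $p$. For a driving walk with $W_q=0$, define
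\[
\mathcal T(p,q):=\bigl\{|W|\le\sqrt n\text{ on }J_p,\ \ W\le\tfrac32\sqrt n\text{ everywhere},\ \ W\le-6\sqrt n\text{ at both copies of }p\bigr\}.
\]
Since $\mu$ is centred, Donsker's theorem gives $\P(\mathcal T(p,q))\ge c$, uniformly in $p$ and $q$.

\begin{lemma}\label{lem:arc}
Suppose that $\max\ell\le H$, that $\ell_p\ge H-3\sqrt n$, and that the walker starts in $J_p$. Let $h=H+2\sqrt n$. On $\mathcal T(p,q)$, except for an event of probability $o(1)$, the walker does not reach $p$ before $T_q(h)$, and at that time
\[
L=h+W\ \text{ on }J_p,\qquad \max L\le H+4\sqrt n .
\]
\end{lemma}

\begin{proof}
On $J_p$, the path $h+W$ has clearance at least $\sqrt n$. By \eqref{eq:edge1}, both lines from $(q,h)$ follow it exactly to the ends of $J_p$, except with probability $o(1)$.

The remaining edges have near pointers, so Theorem~\ref{thm:line} applies from the ends of $J_p$. It keeps both lines below $H+4\sqrt n$. A line reaching a copy of $p$ would have height at most $H-4\sqrt n+n^{2/5}<\ell_p$ there, which is impossible. Both lines are therefore stopped, and Lemma~\ref{lem:RK} applies.
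\end{proof}

Let $S(H)$ be the first time at which $\max L=H$.

\begin{proposition}\label{prop:doeblin}
There is $c_1>0$ with the following property. Start two event chains from states in which the maximal height is $H$ and is attained at the walker. Then the laws of their states at their respective times $S(H+12\sqrt n)$ are at total variation distance at most $1-c_1$.
\end{proposition}

\begin{proof}
Let $p,p'$ be the initial positions of the walkers. We couple the chains in three steps. In each step, each chain runs until its own stopping time, and success has conditional probability at least $c$.

\smallskip\noindent\textbf{Step 1: leaving the summit.}
Run the first chain until the walker is at distance $2m$ from $p$. Until then it agrees with the chain on $[p-2m,p+2m]$. On that interval, consider the lines from $(p,H+2\sqrt n)$. With probability at least $c$, they reach both endpoints and stay in $[H+\sqrt n,H+3\sqrt n]$. By Lemma~\ref{lem:RK}, the walker then reaches an endpoint while all heights are at most $H_1:=H+3\sqrt n$. Do the same, independently, for the second chain. Note that $L_p$ in the first chain and $L_{p'}$ in the second are still at least $H=H_1-3\sqrt n$.

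\smallskip\noindent\textbf{Step 2: agreement on an arc.}
Choose $q$ at distance at least $10m$ from both $p$ and $p'$, and let $A=[q,q+4m]$. Apply Lemma~\ref{lem:arc} with $H_1$ in place of $H$, cutting the first ring at $p$ and the second at $p'$. Take driving walks whose increments agree on $A$ and are independent elsewhere. By Donsker's theorem, $\mathcal T(p,q)$ and $\mathcal T(p',q)$ hold together with probability at least $c$.

On success, both walkers are at $q$. The two profiles agree on $A$, where they are at least $H_1+\sqrt n$. All heights are at most $H_2:=H_1+4\sqrt n$.

\smallskip\noindent\textbf{Step 3: agreement everywhere.}
Cut both rings at $p''=q+2m$, where the common height is at least $H_2-3\sqrt n$. Apply Lemma~\ref{lem:arc} with $H_2$ and the same $q$. Use the same driving walk on $J_{p''}$. The remaining edges lie in $A$ and have the same heights and pointers in both chains, so we give them the same staircases.

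On success, the lines of the two chains agree on $J_{p''}$. They then pass through identical maps until they are stopped. The final states are therefore equal, and all heights are at most $H+11\sqrt n$. Run the chains together from this state.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:mix} and Corollary~\ref{cor:rods}}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Represent two states $z,z'$ by heights with sum zero. Then $\sum_xL_x(t)=t$ in both chains, and the initial maxima are $\vol(z)/n$ and $\vol(z')/n$. Put
\[
K_j=\frac{\vol(z)+\vol(z')}n+(1+12j)\sqrt n .
\]
By Proposition~\ref{prop:doeblin} and the strong Markov property, the two laws of $Z_{S(K_j)}$ are at distance at most $(1-c_1)^j$.

The time $S(K_j)$ is the sum of the heights of $Z_{S(K_j)}$, and it is at most $nK_j$. For $t\ge nK_j$, the law of $Z_t$ is thus obtained from that of $Z_{S(K_j)}$ by a kernel which is the same for both chains. Consequently,
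\[
\|P_t(z,\cdot)-P_t(z',\cdot)\|_{\TV}\le C\exp\Bigl(-c\,\frac{t-\vol(z)-\vol(z')}{n^{3/2}}\Bigr),
\]
where we may take $c\le1$. Integrating over $z'\sim\pi$ and using \eqref{eq:eq} gives the upper bound.

The maximal height never decreases, so $\vol(Z_t)\ge\vol(z)-t$. Together with \eqref{eq:eq}, this gives the lower bound. The last assertion follows from \eqref{eq:eq} and $|F(Z_t)-F(z)|\le t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rods}]
If the maximum is attained at $p$, then $L_{p+j}\ge L_p-j$ for $0\le j<n$. Equality can hold for all these $j$ at once. Hence $\max_z\vol(z)=n(n-1)/2$, and Theorem~\ref{thm:mix} applies.
\end{proof}

\section{The relaxation time}\label{S.rel}

\subsection{Trapped trajectories}

Assumption~\ref{ass} remains in force. For an event $E$ determined by the path of $(\eta,X)$ on $[0,t]$, define $Q_Eg(z)=\E_z[g(Z_t);E]$. The Cauchy--Schwarz inequality gives $|Q_Eg|^2\le\P_z(E)\,P_t(g^2)$. Hence
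\begin{equation}\label{eq:norm}
\|Q_E\|\le\bigl(\operatorname*{ess\,sup}_z\P_z(E)\bigr)^{1/2}.
\end{equation}
Let $E^*$ be the event that the reversed path $(\mathcal RZ_{t-s})_{s\le t}$ belongs to $E$. By Lemma~\ref{lem:rev}, $Q_{E^*}$ is unitarily equivalent to the adjoint of $Q_E$. Thus $\|Q_{E^*}\|=\|Q_E\|$.

Fix $K\ge1$, and set $b=K\sqrt n$ and $t_*=2nb$. Suppose the walker is at $x$, in an interval extending at most $n$ sites on each side. Then all pointers are near for the lines from $(x,h)$. Call these lines \emph{regular} if they stay within $b/4$ of $h$ and neither is stopped at an edge with clearance greater than $b/12$. By Theorem~\ref{thm:line}, Doob's inequality and \eqref{eq:edge1},
\begin{equation}\label{eq:regular}
\P(\text{the lines are not regular})\le\eps,\qquad \eps:=CK^{-2}+o(1).
\end{equation}

A time interval is \emph{covering} if every height increases during it. Let $Q$ be the operator $Q_E$ for the event that $[0,t_*]$ is not covering.

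\begin{lemma}\label{lem:trapped}
$\|Q\|\le4\sqrt\eps$.
\end{lemma}

\begin{proof}
For a time $s$, let $x=X_s$ and $v=L_x(s)$, and let $s^+$ be the time at which $L_x$ reaches $v+b$. If $[s,s^+]$ is not covering, the sites visited during it form a proper arc. Call $s$ \emph{bad} if, in addition, one of the inequalities
\begin{equation}\label{eq:forward}
L_r(s^+)\ge v+\tfrac34b,\qquad \max\bigl(L_r(s),L_{r'}(s)\bigr)\ge v+\tfrac23b
\end{equation}
fails for some edge $\{r,r'\}$ with $r$ in the arc and $r'$ outside it.

Until every site has been visited, the chain after time $s$ agrees with the chain on $[x-n,x+n]$ with periodic initial heights. By Lemma~\ref{lem:RK}, the edges $\{r,r'\}$ are those at which the lines from $(x,v+b)$ are stopped. Regular lines satisfy \eqref{eq:forward}, so $s$ is bad with probability at most $\eps$.

Let $E$ be the event that the bad times $s$ with $s^+\le t_*$ have Lebesgue measure at least $t_*/4$. By Markov's inequality, $\P_z(E)\le4\eps$ for $\pi$-almost every $z$. In view of \eqref{eq:norm}, it remains to show that $E\cup E^*$ occurs whenever $[0,t_*]$ is not covering.

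Suppose it is not covering, and let $s^+\le t_*$. For the reversal of the segment $[s,s^+]$, the conditions \eqref{eq:forward} read
\begin{equation}\label{eq:backward}
L_r(s)\le v+\tfrac14b,\qquad \min\bigl(L_r(s^+),L_{r'}(s^+)\bigr)\le v+\tfrac13b .
\end{equation}
The height $L_{r'}$ is constant on $[s,s^+]$. If both \eqref{eq:forward} and \eqref{eq:backward} held, it would be at least $v+2b/3$ and at most $v+b/3$. So, for almost every such $s$, either $s$ is bad or $t_*-s^+$ is bad for the reversed path.

The map $s\mapsto s^+$ preserves Lebesgue measure, since it translates the height at each site by $b$. The set $\{s:s^+\le t_*\}$ has measure
\[
\sum_x\bigl(L_x(t_*)-L_x(0)-b\bigr)_+\ge t_*-nb=t_*/2 .
\]
Hence $E$ or $E^*$ occurs.
\end{proof}

\begin{lemma}\label{lem:twice}
If $\vol(z)>9nb$, then both $[0,t_*]$ and $[t_*,2t_*]$ are covering with $\P_z$-probability at most $2\eps$.
\end{lemma}

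\begin{proof}
Let the initial maximum $H$ be attained at $p$. Set $w_y=(H-b-L_y(0))_+$ and $w=\sum_yw_y$. Then $w>8nb=4t_*$. Let $\mathcal C$ be the event in the statement.

Fix $y$ with $w_y>0$. At the first visit to $y$, cut the ring at $p$ and consider the lines from $(y,H-b)$. Regular lines cannot reach $p$, whose height is at least $H$. On $\mathcal C$, the walker does visit $p$ after $y$ and before time $2t_*$. By Lemma~\ref{lem:RK} and \eqref{eq:regular},
\[
\P_z\bigl(\mathcal C\cap\{L_y(2t_*)<H-b\}\bigr)\le\eps .
\]
Only a volume $2t_*$ has been deposited by time $2t_*$, so in all cases
\[
\sum_yw_y\ind_{\{L_y(2t_*)<H-b\}}\ge w-2t_*\ge w/2 .
\]
Taking expectations on $\mathcal C$ gives $\P_z(\mathcal C)\,w/2\le\eps w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rel}}

Let $\mathcal K=\{\vol\le9nb\}$, and write
\[
P_{2t_*}=QP_{t_*}+(P_{t_*}-Q)Q+(P_{t_*}-Q)^2 .
\]
The operator $P_{t_*}-Q$ is a contraction. Lemmas~\ref{lem:trapped} and~\ref{lem:twice}, together with \eqref{eq:norm}, give $\|\ind_{\mathcal K^c}P_{2t_*}\|\le10\sqrt\eps$.

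The operator $\ind_{\mathcal K}(P_t-\pi)$ has norm at most $2$ on $L^1(\pi)$ and at most $2\sup_{z\in\mathcal K}d_z(t)$ on $L^\infty(\pi)$. Take $t=9nb+sn^{3/2}$, and note that $P_t-\pi=P_{2t_*}(P_{t-2t_*}-\pi)$. Riesz--Thorin interpolation and Theorem~\ref{thm:mix} yield
\[
\|P_t-\pi\|\le10\sqrt\eps+Ce^{-cs}.
\]
This is at most $e^{-1}$ for suitable constants $K,s$ and all large $n$. Submultiplicativity gives the exponential bound.

For the lower bound, \eqref{eq:eq} gives $\|F-\pi(F)\|_2\ge cn^{3/2}$, whereas $|P_tF-F|\le t$. Hence $\trel\ge cn^{3/2}$. \qed

\subsection{Proof of Theorem~\ref{thm:mistuned}}

We show that the walker is now ballistic, so that its contributions to $F$ nearly cancel. The measure $\mu_f\propto e^{-U(\eta)-f\eta}d\eta$ has nonzero mean. After reflecting the ring if necessary, we may assume that this mean is positive. Lemma~\ref{lem:edge} applies with $\mu_f$ in place of $\mu$, and $R$ now refers to the potential $U(\eta)+f\eta$.

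\smallskip\noindent\textbf{Step 1: the chain on $\Z$.}
Start the walker at $0$, with i.i.d.\ gradients of law $\mu$. Let $\tau_r$ be the hitting time of $r\ge1$, and set $g_y=L_y(\tau_r)-\ell_y$. Apply Lemma~\ref{lem:RK} on $[-N,r]$, and let $h\downarrow\ell_r$ and $N\to\infty$. Then $g_r=0,g_{r-1},g_{r-2},\dots$ is a Markov chain. It has one transition kernel on the edges to the right of $0$ and another on the edges to the left.

By \eqref{eq:edge2} and monotonicity of the maps, the positive part of $g_{y-1}-g_y$ has a uniformly bounded exponential moment. As $g_y\to\infty$, this increment converges in law to $\eta-\xi$, where $\eta\sim\mu$ and $\xi\sim\mu_f$ are independent. The limit has negative mean. Thus, for some $\lambda>0$ and $\varrho<1$, both kernels satisfy
\[
\E[e^{\lambda g_{y-1}}\mid g_y]\le\varrho\,e^{\lambda g_y}+C .
\]

Fix a large $D$. Suppose that $g_y\le D$ and that the initial gradient of $\{y-1,y\}$ is less than $-D-R$. The latter event has positive probability and is independent of $g_y$. The gradient of this edge then stays below $-R$, so the edge is not crossed leftwards before $\tau_r$. Moreover, $g_{y-1}$ does not depend on $g_y$, and the line is stopped if $y\le0$. These events are regenerations, and their spacings have exponential moments by the drift inequality. In particular, $\tau_r<\infty$ and
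\begin{equation}\label{eq:back}
\P(j\text{ given consecutive edges are all crossed leftwards before }\tau_r)\le Ce^{-cj}.
\end{equation}
Since $\sup_y\E e^{\lambda g_y}\le C$, it follows that $\sum_{y<0}g_y$ is bounded in $L^4$.

By Harris' theorem, recalled in Appendix~\ref{A.edge}, the kernel to the right of $0$ is exponentially ergodic with weight $e^{\lambda g/4}$. Let $\bar g>0$ be its stationary mean. For $|\psi|\le1$, the Doob martingale of $\sum_{0\le y<r}\psi(y)(g_y-\bar g)$ has bounded initial value and increments bounded in $L^4$. Burkholder's inequality gives
\begin{equation}\label{eq:L4}
\Bigl\|\int_0^{\tau_r}\psi(X_s)\,ds-\bar g\sum_{0\le y<r}\psi(y)\Bigr\|_4\le C\sqrt r .
\end{equation}

Now take $r=\lfloor n/16\rfloor$ and $t_0=\bar gr$. For $1\le j\le r$, \eqref{eq:L4} with $\psi=1$ shows that $\tau_{r-j}\le t_0<\tau_{r+j}$, except with probability $Cn^2j^{-4}$. Together with \eqref{eq:back}, this gives
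\begin{equation}\label{eq:position}
\P(|X_{t_0}-r|\ge2j)\le Cn^2j^{-4}+Ce^{-cj},\qquad \P\Bigl(\sup_{s\le t_0}|X_s|\ge2r\Bigr)\le Cn^{-2}.
\end{equation}

\smallskip\noindent\textbf{Step 2: a slow observable on the ring.}
Since $\sum_x\varphi(x)=0$, there is $\Psi$ on $\Z/n\Z$ with $\Psi(x+1)-\Psi(x)=\varphi(x)$ and $|\Psi|\le n$. Set $G=F-\bar g\Psi(X)$. Then
\[
G(Z_{t_0})-G(Z_0)=\int_0^{t_0}\varphi(X_s)\,ds-\bar g\bigl(\Psi(X_{t_0})-\Psi(X_0)\bigr),
\]
which is always at most $Cn$ in absolute value.

Until the walker has moved a distance $2r$, Lemma~\ref{lem:eq} bounds its law under $\pi$ by $C$ times the law in Step 1, translated by $X_0$. For that process, the last display is bounded in absolute value by the sum of three terms: the error in \eqref{eq:L4} for a translate of $\varphi$, $|t_0-\tau_r|$, and $\bar g|X_{t_0}-r|$. By \eqref{eq:L4} and \eqref{eq:position},
\[
\E_\pi\bigl(G(Z_{t_0})-G(Z_0)\bigr)^2\le Cn .
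\]
Stationarity gives $\|P_{jt_0}G-G\|_2\le Cj\sqrt n$. On the other hand, $\|G-\pi(G)\|_2\ge cn^{3/2}$ by \eqref{eq:eq}. Hence $\trel\ge cnt_0\ge cn^2$. \qed

\appendix
\section{Complementary proofs}

\subsection{Proof of Lemma~\ref{lem:rev}}\label{A.rev}

In case (S), the rates are bounded on bounded time intervals. In case (H), left jumps have rate one. Infinitely many right jumps in finite time would force every gradient to tend to $-1$, which contradicts $\sum_x\eta_x=0$.

Fix the sequence of sites visited by a path on $[0,t]$. Use Lebesgue measure on the initial gradients and the jump times as reference measure. Under $\pi$, the density of the path is proportional to
\[
\exp\Bigl(-\sum_xU(\eta_x(0))-\sum_xV_x^+\Bigr)\prod_{\text{jumps}}(\text{jump rate}),
\]
where $V_x^+$ and $V_x^-$ denote the total increase and decrease of $U(\eta_x)$ along the path. In case (H), a right jump contributes a Dirac mass at $\eta_x=-1$ in place of a rate.

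Reversal followed by $\mathcal R$ preserves the reference measure. It sends each jump to a jump in the same direction at the same gradient, and it exchanges increases with decreases. Since $U(\eta_x(0))+V_x^+=U(\eta_x(t))+V_x^-$, the density is unchanged. As $\mathcal R$ preserves $\pi$, both assertions follow. \qed

\subsection{Proof of Lemma~\ref{lem:edge}}\label{A.edge}

Write $\ell,\ell'$ for the initial left and right heights, and $B=\max(\ell,\ell')$.

\smallskip\noindent\textbf{Hard rods.}
The right height pauses at the points $v>\ell'$ of a unit-rate Poisson process on $\R$. At each such point, the left height rises to $v+1$.

For a right line with $h>\ell'+1$, the output is the first Poisson point above $h-1$, so $\Delta\sim\mu$. If $h\le\ell'+1$, then $\delta\le1$, and the line is stopped when the pointer is near.

For a left line, let $v$ be the last Poisson point below $h$, and put $\xi=v+1-h$. This variable has the reflected law of $\mu$. If $v>\ell'$, then $\Delta=\xi$. The remaining event has probability $e^{-(h-\ell')}\le e^{-\delta_+}$, and on it the line is stopped when the pointer is near.

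\smallskip\noindent\textbf{Smooth potentials.}
The class (S) is invariant under $\eta\mapsto-\eta$, so we consider right lines. We use Harris' theorem in the following form \cite{MT}. Suppose a Markov kernel $\mathsf P$ satisfies $\mathsf PV\le\varrho V+C$, with $V\ge1$ and $\varrho<1$. Suppose also that, on each sublevel set of $V$, the measures $\mathsf P(u,\cdot)$ dominate a common nonzero measure. Then there is a unique invariant law $\nu$, and $|\mathsf P^jg-\nu(g)|\le CVe^{-cj}$ whenever $|g|\le V$.

The process $\zeta(h)=\Phi_y(h)-h$ is Markov in $h$. It decreases at unit speed. At rate $(U'(\zeta))_-$ it jumps up to a point $\zeta'$, where
\[
\P(\zeta'>u)=\exp\Bigl(-\int_\zeta^u(U')_+\Bigr),\qquad u\ge\zeta .
\]
The measure $\mu$ is invariant, because the upward flux across $u$ equals the downward flux:
\[
\int_{-\infty}^ue^{-U(\zeta)}(U'(\zeta))_-\,e^{-\int_\zeta^u(U')_+}\,d\zeta
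=e^{-U(u)}\int_{-\infty}^u(U'(\zeta))_-\,e^{-\int_\zeta^u(U')_-}\,d\zeta=e^{-U(u)}.
\]

Jumps start below $R$ and land above $-R$. The overshoot $(\zeta'-R)_+$ is dominated by an exponential variable $\mathcal E$ of rate $\kappa$. Below $-R$, the jump rate is at least $\kappa$. Hence the generator maps $V(\zeta)=\cosh(\kappa\zeta/2)$ to a function bounded above by $-cV+C$.

Let $R'\ge R$ and $s_0=2R'+1$, and start in $[-R',R']$. With probability bounded below, the first jump occurs from $[-R'-1,-R']$, and so within time $s_0$. It lands with density bounded below on $[R,R+s_0+1]$. The law at time $s_0$ thus has density bounded below on $[R,R+1]$. For large $R'$, the set $[-R',R']$ contains the sublevel set needed in Harris' theorem for the time-$s_0$ kernel; only the set $\{V\le4C/(1-\varrho)\}$ is needed, see \cite{HM}. We conclude that
\begin{equation}\label{eq:harris}
\|\P_u(\zeta(s)\in\cdot)-\mu\|_{\TV}\le CV(u)e^{-cs},\qquad \E_uV(\zeta(s))\le V(u)+C .
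\end{equation}

To remove the dependence on $\ell'-\ell$, we start \eqref{eq:harris} at a stopping level $h_*$.
\begin{itemize}
\item If the pointer is near and $\ell'-\ell\ge-R$, take $h_*=\max(\ell,\ell'-R)$. Then $|\zeta(h_*)|\le R$, and $\mathsf S$ holds for $h\le h_*$.
\item If the pointer is near and $\ell'-\ell<-R$, let $h_*$ be the level of the first jump. The value just after this jump has $\E V\le C$, and $\mathsf S$ holds for $h\le h_*$.
\item If the pointer starts on the right, the right height first rises to a value $\ell''\ge\ell-R$, which is dominated by $B+R+\mathcal E$. Take $h_*=\max(\ell,\ell''-R)$. Then $|\zeta(h_*)|\le R$, and $0\le\zeta(h)\le\ell''-B$ for $B<h<h_*$.
\end{itemize}
In each case $h_*-B$ is dominated by $\mathcal E$. By \eqref{eq:harris}, the law of $\Delta$ is within $C\exp(-c\delta_+)$ of $\mu$ in total variation, and $\E[V(\Delta);\mathsf S^c]\le C$.

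The event $\mathsf S$ requires a near pointer, and then
\[
\P(\mathsf S)=\exp\Bigl(-\int_{\ell'-h}^{\ell'-\ell}(U')_-\Bigr).
\]
This is at most $\exp(-\kappa(\delta-R)_+)$. If $h\le\ell'+D$, it is at least $\exp(-\int_{-D}^R(U')_-)$, which proves \eqref{eq:edge3}. A maximal coupling of $\Delta$ and $\xi$ gives \eqref{eq:edge1}. H\"older's inequality then gives \eqref{eq:edge2} for sufficiently small $c_0$. \qed

\end{document}
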